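# The radial and non-radial spectrum of the two dimensional Keller–Segel operator near a concentrated stationary state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Keller–Segel system in parabolic self-similar variables, linearised at a stationary state of small width $\nu$. Collot, Ghoul, Masmoudi and Nguyen described finitely many radial eigenvalues with logarithmic accuracy. In the non-radial sector they proved coercivity for an operator with a truncated Poisson field. We determine all radial eigenvalues at once, with an error $O(\nu^2|\ln\nu|)$ that is uniform in the index. We then determine the non-radial spectrum of the untruncated operator in any right half-plane, with explicit corrections of order $\nu^2$ and spectral gap estimates that are uniform in $\nu$. The non-radial gap is governed by a family of eigenvalues created by the far Poisson field.

## 1. Introduction

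This paper is concerned with the spectrum, for $\beta>0$ and $0<\nu\ll1$, of
$$
\mathscr Lf=\Delta f-\nabla\cdot(f\nabla\Phi_{U_\nu}+U_\nu\nabla\Phi_f)-\beta\nabla\cdot(zf),\qquad z\in\mathbb R^2,\tag{1.1}
$$
where
$$
\Phi_f=-\frac1{2\pi}\ln|z|*f,\qquad U_\nu(z)=\frac{8\nu^2}{(\nu^2+|z|^2)^2}.
$$
We impose no symmetry and do not modify the nonlocal term.

### 1.1. Background of the spectral problem

The functions $U_\nu$ are stationary states of the Keller–Segel system $\partial_tu=\Delta u-\nabla\cdot(u\nabla\Phi_u)$. The blowup solutions constructed in [HV, RS, C2] concentrate one of them faster than the parabolic rate. In the variables $z=x/\sqrt{T-t}$, $\tau=-\ln(T-t)$, they stay close to $U_{\nu(\tau)}$ with $\nu(\tau)\to0$. The linear part of the equation for the remainder is (1.1) with $\beta=1/2$.

On radial functions, the partial mass $\int_0^\zeta f\,\xi\,d\xi$, with $\zeta=|z|$, turns $\mathscr L$ into
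$$
\mathscr A=\partial_\zeta^2+\Big(\frac{4\zeta}{\nu^2+\zeta^2}-\frac1\zeta-\beta\zeta\Big)\partial_\zeta+U_\nu .
$$
Dejak, Lushnikov, Ovchinnikov and Sigal [DLOS] derived a digamma equation for the eigenvalues in a bounded interval, with a remainder $O(\nu|\ln\nu|)$. Collot, Ghoul, Masmoudi and Nguyen [C1, Proposition 1.1] carried out a complete matching, including derivatives. They proved
$$
\lambda_n=2\beta\Big(1-n+\frac1{2\ln\nu}+O(|\ln\nu|^{-2})\Big)\quad\text{for } n\le N,\ \nu\le\nu^*(N),\tag{1.2}
$$
with one more term for $n=0,1$ and with pointwise bounds on the eigenfunctions.

Less is known without symmetry. Velázquez [V] analysed non-radial perturbations formally. In [C1, Proposition 1.8] the source of $\Phi_f$ is truncated by a Gaussian, and the resulting operator is shown to be coercive with an unspecified constant. The obstacle to a spectral theory, pointed out there, is that the Poisson field of a growing non-radial function is undefined.

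A truncation is also used for two solitons in [C3]. Buseghin and Collot [BC] obtain a quantitative gap in forward self-similar variables, where the drift has the opposite sign and the natural Gaussian space consists of decaying functions. Li and Zhou [LZ] treat the non-radial unstable modes of an exact self-similar profile in dimension three.

### 1.2. Main results

A dilation turns $\mathscr L$ into $\beta$ times the operator with parameters $(1,\sqrt\beta\,\nu)$. We therefore take
$$
\beta=1,\qquad b=\nu^2 .
$$
For general $\beta$, multiply all eigenvalues by $\beta$ and read $b=\beta\nu^2$. We write $\Psi=\Gamma'/\Gamma$, $\gamma$ for Euler's constant, $\mathbb N=\{0,1,\dots\}$ and $\langle t\rangle=\sqrt{1+t^2}$. Standard facts on special functions are taken from [DLMF].

The radial spectrum is described by one function that does not depend on $b$. Let
$$
V(r)=\frac4{r^2(1+r^2)} .
$$
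For $\kappa>0$, the solution of $-u''-u'/r+Vu=\kappa^2u$ that is bounded at the origin behaves at infinity like a multiple of $\cos\delta\,J_0(\kappa r)+\sin\delta\,Y_0(\kappa r)$. This defines the phase shift $\delta=\delta(\kappa)\in(0,\pi)$; see Lemma 2.1.

**Proposition 1.1 (The whole radial spectrum).** *The operator $\mathscr A$ is self-adjoint in $L^2(\zeta^{-1}U_\nu^{-1}e^{-\zeta^2/2}d\zeta)$. Its spectrum consists of simple eigenvalues $\lambda_n=2(1-E_n)$, with $E_0<E_1<\cdots$. There are absolute constants $b^*,C>0$ such that the following holds.*

*(i) (Monotonicity) Each $E_n$ is strictly increasing in $b\in(0,\infty)$, is larger than $n$, and equals $n+1$ at $b=2$.*

*(ii) (Uniform quantisation) For $b\le b^*$ and every $n\in\mathbb N$, the equation*
$$
\Psi(-E)=\ln\big(E+\tfrac12\big)+\pi\cot\delta\big(\sqrt{b(2E+1)}\big)\tag{1.3}
$$
*has a root in $(n,n+1)$. Any such root $E$ satisfies $|E_n-E|\le Cb|\ln b|$.*

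*(iii) (Low eigenvalues) If $(n+1)b\le b^*$, then $|E_n-\hat E_n|\le C(n+1)b|\ln b|$, where $\hat E_n\in(n,n+1)$ is defined by*
$$
\Psi(-\hat E_n)=\ln(2/b)-1-2\gamma.\tag{1.4}
$$

**Remark 1.2.** Formula (1.2) is not uniform in $n$. If $n\approx b^{-\vartheta}$ with $0<\vartheta<1$, then (iii) gives $(E_n-n)|\ln b|\to(1-\vartheta)^{-1}$. Equation (1.4) is equivalent to the equation of [DLOS]. Relations of the form (1.3) are used in physics for particles in a harmonic trap, following [BERW]. The new points here are the reduction to the potential $V$ and the uniform error bound.

**Remark 1.3.** For fixed $n$, (1.4) determines every order of the expansion in $1/\ln b$. In particular,
$$
n-E_n=\frac1{\ln b}+\frac{\ln2-1-\gamma-\sum_{i=1}^n1/i}{|\ln b|^2}+O(|\ln b|^{-3}).
$$
This agrees with [DLOS]. For $n=0,1$, the second numerator differs by $1$ from the one in the arXiv version of [C1]. The discrepancy appears to come from the proof of Lemma 2.2 there, which omits the constant in $\int_0^r\xi^3(1+\xi^2)^{-2}d\xi=\ln r-\frac12+o(1)$.

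We turn to *non-radial* functions, meaning $f=\sum_{k\ne0}f_k(\zeta)e^{ik\theta}$. Let $\mathcal D$ be the space of those that are smooth and compactly supported. Fix $s>0$ with $s\notin\mathbb N$. Fix smooth radial functions $w>0$ and $\chi$ with
$$
(w,\chi)=(1,0)\ \text{ for }\zeta\le1,\qquad (w,\chi)=(\zeta^{-s-1},1)\ \text{ for }\zeta\ge2 .
$$
Set $\sigma=\sqrt{\nu^2+\zeta^2}$ and $\|v\|_\nu^2=\int|v|^2\sigma^4dz$. For $f\in\mathcal D$ we always use the decomposition
$$
wf=U_\nu'(\zeta)\,(a_1e^{i\theta}+a_{-1}e^{-i\theta})+v,\qquad \int v\,\nabla U_\nu\,\sigma^4dz=0,\tag{1.5}
$$
with $a_k=0$ for $|k|\ge2$. We also use the moments
$$
d_{\pm1}(f)=\int_0^\infty(1-\chi)f_{\pm1}\,\zeta^2d\zeta,\qquad \ell_{k,j}(f)=\int_0^\infty\chi f_k\,\zeta^{1-|k|-2j}d\zeta .
$$
Let $J=\{(k,j):k\ne0,\ j\in\mathbb N,\ |k|+2j<s\}$, which is a finite set. The Hilbert space $X$ is the completion of $\mathcal D$ for the first of the norms
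$$
\|f\|_X^2=\|v\|_\nu^2+\sum_\pm|d_{\pm1}(f)|^2+\sum_J|\ell_{k,j}(f)|^2,\qquad \|f\|_{X^1}^2=\|f\|_X^2+\|\nabla v\|_\nu^2 .
$$

For $s<1$, $X$ is a weighted $L^2$ space on which the integral defining $\nabla\Phi_f$ converges. For $s>1$, an element of $X$ is a function together with finitely many numbers, which stand for its possibly divergent moments. These numbers determine its Poisson field; see (A.2).

Finally, set $\varrho_k=\sqrt{k^2+4}$, which is irrational for $k\ne0$, and
$$
\Sigma_k=(\varrho_k+2\mathbb N)\cup(|k|+2\mathbb N)\quad(|k|\ge2),\qquad \Sigma_{\pm1}=(\sqrt5+2\mathbb N)\cup\{-1,1,3,\dots\}.
$$

**Proposition 1.4 (The non-radial spectrum).** *Let $0<s_0<s$ with $s_0\notin\bigcup_k\Sigma_k$. There are $\nu^*,c,C>0$ such that, for $\nu\le\nu^*$, the closure of $\mathscr L|_{\mathcal D}$ generates a strongly continuous semigroup on $X$ and the following holds.*

*(i) (Eigenvalues) The spectrum in $\{\operatorname{Re}\lambda\ge-s_0\}$ consists of one real eigenvalue $\lambda_{k,\mu}$ for each $k\neq0$ and each $\mu\in\Sigma_k$ with $\mu<s_0$. This eigenvalue is algebraically simple in the $k$-th harmonic, and $|\lambda_{k,\mu}+\mu|\le Cb$.*

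*(ii) (First correction) As $b\to0$, one has $\lambda_{k,\mu}=-\mu+c_{k,\mu}b+o(b)$, where*
$$
c_{k,\mu}=\begin{cases}
-\dfrac{\varrho_k-2}{\varrho_k}\Big(\dfrac{3(n+1)}{\varrho_k-1}-\dfrac n{\varrho_k+1}\Big)&\text{if }\mu=\varrho_k+2n,\\[2mm]
2(j+1)/|k|&\text{if }|k|\ge2,\ \mu=|k|+2j,\\[1mm]
-2&\text{if }|k|=1,\ \mu\in\{-1,1,3,\dots\}.
\end{cases}
$$

*(iii) (Spectral gap estimate) The spectral projection $\Pi$ onto these eigenvalues satisfies $\|\Pi\|\le C$. There is a scalar product $(\cdot,\cdot)_*$, whose norm is equivalent to $\|\cdot\|_X$ uniformly in $\nu$, such that*
$$
\operatorname{Re}(\mathscr Lf,f)_*\le-s_0\|f\|_*^2-c\|f\|_{X^1}^2
$$
*for all $f$ in the domain with $\Pi f=0$. In particular, $\|e^{\tau\mathscr L}(1-\Pi)\|\le Ce^{-s_0\tau}$ for $\tau\ge0$.*

**Remark 1.5.** The numbers $-\varrho_k-2n$ are the eigenvalues of the formal limit $\Delta+\frac4\zeta\partial_\zeta-\nabla\cdot(z\,\cdot)$. The only unstable eigenvalue, $1-2b+o(b)$, corresponds to translations.

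The family near $-|k|-2j$ is absent from the formal limit. It reflects the harmonic field that distant mass exerts on the stationary state. Because of it, the first stable non-radial eigenvalue is $-1-2b+o(b)$, whereas the formal limit would suggest $-\sqrt5$.

The eigenvalues do not depend on the construction of $X$. They are exactly the exponents in the local large time expansion of solutions with compactly supported data; see Remark 3.6.

**Remark 1.6.** In Proposition 1.4, unlike Proposition 1.1, the threshold $\nu^*$ depends on the half-plane. We do not describe non-radial eigenvalues whose size tends to infinity as $\nu\to0$. Nor do we revisit the pointwise eigenfunction bounds of [C1].

Section 2 contains the proof of Proposition 1.1, and Section 3 that of Proposition 1.4. The bounds on the Poisson field are collected in Appendix A.

## 2. Proof of the radial Proposition 1.1

In this section $r=\zeta/\nu$, $\Delta$ is the radial Laplacian of the plane, and implicit constants are absolute. We first remove the zero energy resonance by the commutation method [D], which is familiar in blowup problems [RR].

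The map $\phi\mapsto r^{-1}(1+r^2)e^{-br^2/4}\phi$ is a multiple of a unitary map onto $L^2(rdr)$. By direct computation, it transforms $b(2-\mathscr A)$ into
$$
-\Delta+\frac1{r^2}-\frac8{(1+r^2)^2}+\frac{b^2r^2}4+\frac{2b}{1+r^2}=A^*A,\qquad A=\partial_r-\frac{1-r^2}{r(1+r^2)}-\frac{br}2 .
$$
Exchanging the factors gives
$$
P:=AA^*+b=-\Delta+\frac{b^2r^2}4+V+\frac{2b}{1+r^2}.
$$
Both operators are limit point at $0$ and at $\infty$, and their potentials are confining. They are thus essentially self-adjoint on $C_c^\infty(0,\infty)$, with discrete simple spectrum.

The solution $u_*=r(1+r^2)^{-1}e^{br^2/4}$ of $Au=0$ is not in $L^2(rdr)$. Neither is the solution $1/(ru_*)$ of $A^*u=0$. By polar decomposition, $A^*A$ and $AA^*$ are unitarily equivalent. Hence the eigenvalues of $P$ are $b(2E_n+1)$.

In the variable $\zeta$,
$$
b^{-1}P=-\Delta+\frac{\zeta^2}4+\frac{b(4+2\zeta^2)}{\zeta^2(b+\zeta^2)} .
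$$
The last term is positive, is strictly increasing in $b$, and equals $4/\zeta^2$ at $b=2$. For $m\ge0$, the eigenvalues of $-\Delta+\zeta^2/4+m^2/\zeta^2$ are $2n+m+1$. The min-max principle now proves item (i).

For $E>0$, set
$$
\kappa^2=b(2E+1),\qquad h=\frac1{2E+1},\qquad t=\kappa r,
$$
so that $\kappa^2h=b$. Then
$$
\kappa^{-2}P=-\Delta_t+V_\kappa+\frac{h^2t^2}4+\frac{2b}{\kappa^2+t^2},\qquad V_\kappa=\frac{4\kappa^2}{t^2(\kappa^2+t^2)}\le\min\Big(\frac4{t^2},\frac{4\kappa^2}{t^4}\Big).\tag{2.1}
$$
We write $\|\cdot\|$ for the norm of $L^2(tdt)$ and use the kernel
$$
\mathcal G(t,t')=\frac\pi2\big(J_0(t)Y_0(t')-Y_0(t)J_0(t')\big).
$$
For $t\le t'$, it is $O(\ln(t'/t))$ if $t'\le1$, it is $O((1+|\ln t|)t'^{-1/2})$ if $t\le1\le t'$, and it is $O((tt')^{-1/2})$ if $t\ge1$.

### 2.1. The inner solution

Let $u^{\rm in}$ solve $(-\Delta+V_\kappa)u=u$ and be positive and $O(t^2)$ near $0$. We normalise it by
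$$
u^{\rm in}=u^0+o(t^{-1/2})\quad\text{as }t\to\infty,\qquad u^0=\cos\delta\,J_0+\sin\delta\,Y_0 .
$$

**Lemma 2.1 (Inner solution and phase shift).** *The function $\delta$ is continuous and increasing, with values in $(0,\pi)$. For all $\kappa,t>0$,*
$$
|u^{\rm in}|\lesssim\langle t\rangle^{-1/2},\qquad|u^{\rm in}-u^0|\lesssim\kappa^2t^{-2}\langle t\rangle^{-3/2},\qquad\|u^{\rm in}-u^0\|\lesssim\kappa^{1/2}.\tag{2.2}
$$
*As $\kappa\to0$,*
$$
\pi\cot\delta(\kappa)=\ln(4/\kappa^2)-1-2\gamma+O(\kappa^2|\ln\kappa|^3).\tag{2.3}
$$

*Proof.* **Step 1** *Pointwise bounds.* We have
$$
u^{\rm in}(t)=u^0(t)+\int_t^\infty\mathcal G(t,t')\,V_\kappa u^{\rm in}\,t'dt'.
$$
On $t\ge1$, Gronwall's lemma and (2.1) give $|u^{\rm in}|\lesssim t^{-1/2}$ and $|u^{\rm in}-u^0|\lesssim t^{-3/2}\min(1,\kappa^2t^{-2})$.

On $(0,1]$, the identity $(tJ_0^2(u^{\rm in}/J_0)')'=tV_\kappa J_0u^{\rm in}$ shows that $u^{\rm in}/J_0$ is positive and increasing. So $|u^{\rm in}|\lesssim1$ there, and the integral equation gives $|u^{\rm in}-u^0|\lesssim\kappa^2t^{-2}$.

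We also have $|u^{\rm in}-u^0|\lesssim1+|\ln t|$ on $(0,1]$. Hence $\|u^{\rm in}-u^0\|\lesssim1$ for all $\kappa$. For $\kappa\le1$, splitting the integral at $t=\kappa$ gives the bound $\kappa(1+|\ln\kappa|)$. This proves (2.2).

**Step 2** *Monotonicity.* Since $0<V_\kappa<4/t^2$, Sturm comparison with $J_0$ and $J_2$ places the phase in $[0,\pi]$. The solution and its phase depend continuously on $\kappa$. The Wronskian identity
$$
\frac2\pi\sin\big(\delta(\kappa')-\delta(\kappa)\big)=\int_0^\infty(V_{\kappa'}-V_\kappa)\,u^{\rm in}_\kappa u^{\rm in}_{\kappa'}\,tdt
$$
and $\partial_\kappa V_\kappa>0$ give $\delta'>0$. In particular, $0<\delta<\pi$.

**Step 3** *Low energy.* The function $y=(1+r^{-2})\ln(1+r^2)-1$ solves $\Delta y=Vy$. Let $y^0=\ln r^2-1$ and $L=\ln(4/\kappa^2)-1-2\gamma$. Near $r=0$,
$$
u^0(\kappa r)=\frac{\sin\delta}\pi\big(y^0+\pi\cot\delta-L\big)+o(1).
$$
Subtract Green's identities for the pairs $(u^{\rm in},y)$ and $(u^0,y^0)$. The boundary terms at infinity cancel, and we obtain
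$$
\frac2\pi|\pi\cos\delta-L\sin\delta|=\kappa^2\Big|\int_0^\infty\big(u^{\rm in}(\kappa r)\,y-u^0(\kappa r)\,y^0\big)rdr\Big| .
$$
The region $r\le1$ contributes $O(|\ln\kappa|)$ to the integral. For $r\ge1$, the bracket is $O(r^{-2}\ln(2r)\langle\kappa r\rangle^{-1/2})$ by (2.2). The right side is therefore $O(\kappa^2|\ln\kappa|^2)$. This forces $\sin\delta\gtrsim1/L$, and division by $\sin\delta$ gives (2.3). ∎

### 2.2. The outer solution

On $(n,n+1)$ the function $\Psi(-E)$ decreases from $+\infty$ to $-\infty$, while the right side of (1.3) is continuous and bounded. So (1.3) has a root there. From now on, $E$ is any such root.

We have $\Psi(-E)=\Psi(1+E)+\pi\cot\pi E$, and $\Psi(1+E)-\ln(E+\frac12)$ is bounded. Together with the derivative of the reflection formula, this gives
$$
\cot\pi E=\cot\delta(\kappa)+O(1),\qquad \frac56\le\frac{\sin^2\pi E}{\pi^2}\,\Psi'(-E)\le1.\tag{2.4}
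$$
The second estimate holds for every non-integer $E>0$.

With $\mathsf U$ denoting Tricomi's function, define
$$
u^{\rm ex}(t)=-\frac{\sin\delta}\pi\,\Gamma(-E)\,e^{-x/2}\,\mathsf U(-E,1,x),\qquad x=\frac{ht^2}2 .
$$
It solves $(-\Delta+h^2t^2/4)u=u$ and decays at infinity.

**Lemma 2.2 (Outer solution).** *One has $\|u^{\rm ex}\|^2\sim h^{-1}$, and*
$$
|u^{\rm ex}-u^0|\lesssim h^2t^4(1+|\ln t|)\ \text{ on }(0,1],\qquad |u^{\rm ex}-u^0|\lesssim h^2t^{5/2}\ \text{ on }[1,h^{-2/3}].\tag{2.5}
$$

*Proof.* The function $g_a=\Gamma(a)\mathsf U(a,1,\cdot)$ solves $(xe^{-x}g')'=ae^{-x}g$. Near the origin it equals $-(\ln x+\Psi(a)+2\gamma)+o(1)$. Green's identity gives
$$
(a-a')\int_0^\infty e^{-x}g_ag_{a'}\,dx=\Psi(a)-\Psi(a').
$$
Hence $\|u^{\rm ex}\|^2=h^{-1}\pi^{-2}\sin^2\delta\;\Psi'(-E)$, which is comparable to $h^{-1}$ by (2.4).

Near $t=0$,
$$
u^0=\frac{\sin\delta}\pi\Big(\ln x+\ln(E+\tfrac12)+2\gamma+\pi\cot\delta\Big)+o(1).
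$$
Thus (1.3) says exactly that $u^{\rm ex}-u^0\to0$ at the origin. It follows that
$$
u^{\rm ex}(t)=u^0(t)+\frac{h^2}4\int_0^t\mathcal G(t',t)\,u^{\rm ex}\,t'^3dt'.
$$
Gronwall's lemma on the interval where $h^2t^3\le1$ gives (2.5). ∎

### 2.3. Matching and conclusion

**Step 1** *An approximate eigenfunction.* Let $u=u^{\rm in}+u^{\rm ex}-u^0$. Since $\kappa^{1/2}\le b^{1/4}h^{-1/2}$, the two lemmas give $\|u\|^2\sim h^{-1}$ for small $b$. By (2.1),
$$
(\kappa^{-2}P-1)u=R+\frac{2b\,u}{\kappa^2+t^2},\qquad R=V_\kappa(u^{\rm ex}-u^0)+\frac{h^2t^2}4(u^{\rm in}-u^0).
$$
We claim that $\|R\|\lesssim\kappa^2h^2=bh$. For the second term of $R$ this follows from (2.2), and for the first term on $t\le h^{-2/3}$ it follows from (2.5). On $t\ge h^{-2/3}$, the norms of $V_\kappa u^{\rm ex}$ and $V_\kappa u^0$ are $O(\kappa^2h^{13/6})$ and $O(\kappa^2h^{7/3})$. This proves the claim.

Next, $|u|\lesssim\langle t\rangle^{-1/2}$ on $t\le h^{-2/3}$. Therefore $\int_1^\infty u^2t^{-1}dt\lesssim1+h^{4/3}\|u\|^2\lesssim1$. Using $\kappa^2\ge b$, we deduce
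$$
\int_0^\infty\frac{u^2\,tdt}{\kappa^2+t^2}\lesssim|\ln b|,\qquad\Big\|\frac u{\kappa^2+t^2}\Big\|\lesssim\frac1\kappa .
$$
Since $P$ is limit point at both ends, $u$ lies in its domain.

The eigenvalues of $\kappa^{-2}P-1$ are $2h(E_m-E)$. Let $\alpha_m$ be the coefficients of $u/\|u\|$ in an orthonormal eigenbasis. The bounds above read
$$
\sum_m|\alpha_m|^2(E_m-E)^2\lesssim b,\qquad\Big|\sum_m|\alpha_m|^2(E_m-E)\Big|\lesssim b|\ln b|.\tag{2.6}
$$

**Step 2** *Separation of the eigenvalues.* By (2.3), (2.4) and the monotonicity of $\delta$, we have $\cot\pi E\le C|\ln b|$. Hence $E-n\gtrsim|\ln b|^{-1}$. We claim that also
$$
E_m-m\gtrsim|\ln b|^{-1}\quad\text{for all }m\in\mathbb N.\tag{2.7}
$$
Let $b'=\min(b,(2m+3)^{-1})$, and let $E'\in(m,m+1)$ solve (1.3) with parameter $b'$. For $b\le1/3$ we have $b\le b'(2E'+1)\le1$. So (2.4) gives
$$
m+c|\ln b|^{-1}\le E'\le m+1-c .
$$
By (2.6), some $E_i(b')$ lies within $C\sqrt b$ of $E'$, and therefore in $(m,m+1)$. By item (i), $i=m$ and $E_m(b)\ge E_m(b')$. This proves (2.7).

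**Step 3** *Proof of (ii).* We use the Kato–Temple argument [K]. By Step 2 and item (i), $|E_m-E|\gtrsim|\ln b|^{-1}$ for $m\ne n$. The first bound in (2.6) then gives
$$
\sum_{m\ne n}|\alpha_m|^2\lesssim b|\ln b|^2,\qquad\sum_{m\ne n}|\alpha_m|^2|E_m-E|\lesssim b|\ln b| .
$$
So $|\alpha_n|^2\ge1/2$, and the second bound in (2.6) yields $|E_n-E|\lesssim b|\ln b|$.

**Step 4** *Proof of (iii).* Here $\kappa^2\sim(n+1)b$ is small. By (2.3), $\Psi(-E)-\Psi(-\hat E_n)=O(\kappa^2|\ln\kappa|^3)$. For $E''$ between $E$ and $\hat E_n$, the reflection formula gives $\cot\pi E''\sim|\ln\kappa|$. Hence $\Psi'(-E'')\gtrsim|\ln\kappa|^2$ by (2.4). It follows that
$$
|E-\hat E_n|\lesssim\kappa^2|\ln\kappa|\lesssim(n+1)b|\ln b| .
$$
Together with (ii), this completes the proof of Proposition 1.1. ∎

## 3. The non-radial sector, proof of Proposition 1.4

The proof combines two ingredients. The first is an energy inequality with rate $s$, valid up to a compact term. The second is an explicit family of approximate left eigenvectors, which controls that term.

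The energy is modelled on the mixed scalar product of [C1], itself based on [RS]. The use of a polynomial weight to set the decay rate is in the spirit of [GW].

We write $U=U_\nu$, $\Lambda f=\nabla\cdot(zf)$ and $\mathscr L=\mathscr L_0-\Lambda$. Implicit constants do not depend on $\nu$, which is small. For non-radial $v$, the Poincaré inequality on circles and (A.1) give
$$
\|\Phi_v/\zeta\|_{L^2}\le\|\nabla\Phi_v\|_{L^2}\le\|\sigma v\|_{L^2}\le\|v/\zeta\|_\nu\le\|\nabla v\|_\nu.\tag{3.1}
$$

Since $\int_0^\infty U'\zeta^2d\zeta=-8$, the decomposition (1.5) gives
$$
d_{\pm1}(f)=(-8+O(\nu^2))\,a_{\pm1}+d_{\pm1}(v/w).
$$
The last term is $O(\|\zeta v\|_{L^2})$, and $\|\zeta v\|_{L^2}\le\min(\|\nabla v\|_\nu,\nu^{-1}\|v\|_\nu)$. Setting $\|f\|_{\rm ex}=\|\zeta^{1-s}f\|_{L^2(\zeta\ge1)}+\sum_J|\ell_{k,j}(f)|$, we obtain
$$
|a|\lesssim\|f\|_{X^1},\qquad\nu|a|+\|f\|_{\rm ex}\lesssim\|f\|_X.\tag{3.2}
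$$

### 3.1. Coercivity of $\mathscr L_0$ and the energy inequality

Let $Mv=\sigma^4v-8\nu^2\Phi_v$. Then $\mathscr L_0v=\nabla\cdot(\sigma^{-4}\nabla Mv)$ and $M\partial_iU=0$. Define
$$
q(u,v)=\int u\,\overline{Mv}\,dz,\qquad q(v)=q(v,v),\qquad D(v)=\int\sigma^{-4}|\nabla Mv|^2dz .
$$
The next lemma is a variant of [RS, Proposition 2.3] and [C1, Lemma 3.1].

**Lemma 3.1 (Coercivity at scale $\nu$).** *On non-radial functions, $q$ is Hermitian and $0\le q(v)\le\|v\|_\nu^2$. If $v$ satisfies the orthogonality condition in (1.5), then $q(v)\ge\frac23\|v\|_\nu^2$ and $D(v)\gtrsim\|\nabla v\|_\nu^2$.*

*Proof.* By scaling we may take $\nu=1$. We use stereographic projection, as in [CL]. The measure $Udz$ becomes twice the area measure of the sphere, and $-\Delta_{S^2}\Phi_v=2v/U$.

Thus $q$ is diagonal when $v/U$ is expanded in spherical harmonics. Relative to $\|\cdot\|_\nu^2$, its multiplier in degree $l\ge1$ is $1-\frac2{l(l+1)}$. The non-radial harmonics of degree one are the $\partial_iU/U$. This proves the claims on $q$.

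An integration by parts gives $\int\sigma^{-4}|\nabla(\sigma^4v)|^2=\|\nabla v\|_\nu^2-8\|v\|_{L^2}^2$. Hence
$$
D(v)\ge\tfrac12\|\nabla v\|_\nu^2-C\|v\|_{L^2}^2-C\|\sigma^{-2}\nabla\Phi_v\|_{L^2}^2 .
$$
By (3.1), the identity $\|\nabla^2\Phi_v\|_{L^2}=\|v\|_{L^2}$ and Rellich's theorem, the last two terms are compact for the norm $\|\nabla v\|_\nu$. The orthogonality condition is continuous for that norm.

If the bound on $D$ failed, a normalised sequence with $D\to0$ would therefore have a weak limit $v\ne0$. This limit satisfies the orthogonality condition and $Mv=0$. Then $v=U\Phi_v$, so $\|v\|_\nu<\infty$ by (3.1), and $q(v)=0$. This contradicts the first part. ∎

**Lemma 3.2 (Energy inequality).** *For $f\in\mathcal D$,*
$$
\operatorname{Re}q(w\mathscr Lf,wf)\le-s\,q(v)-c\|\nabla v\|_\nu^2+C\|v/\langle\zeta\rangle\|_\nu^2+C\nu\|f\|_{X^1}^2 .
$$

*Proof.* Let $g=wf$, $H=\Phi_{(1-w)f}$ and $\mathscr T=-\Lambda+\zeta w'/w$. Expanding (1.1) gives
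$$
\mathscr Lf=\Delta f+4\sigma^{-2}z\cdot\nabla f+2Uf-\nabla U\cdot\nabla\Phi_f-\Lambda f .
$$
Consequently,
$$
w\mathscr Lf=\mathscr L_0g+\mathscr Tg+\mathscr Cg+(1-w)\nabla U\cdot\nabla\Phi_g-w\nabla U\cdot\nabla H,
$$
where the commutator satisfies $|\mathscr Cg|\lesssim\mathbf 1_{\zeta\ge1}(\zeta^{-1}|\nabla g|+\zeta^{-2}|g|)$. Since $Mg=Mv$, we pair each term with $v$. The first term gives $-D(v)$.

**Step 1** *The drift.* Integrating by parts,
$$
\operatorname{Re}\int\mathscr Tv\,\bar v\,\sigma^4=\int\Big(-1+\frac{2\zeta^2}{\sigma^2}+\frac{\zeta w'}w\Big)|v|^2\sigma^4\le-s\,q(v)+C\|v/\langle\zeta\rangle\|_\nu^2 .
$$
The remaining part of $q(\mathscr Tv,v)$ is $-8\nu^2\int v\,(z\cdot\nabla+\zeta w'/w)\bar\Phi_v$. By (3.1), it is $O(\nu^2\|\nabla v\|_\nu^2)$.

For the translation part we have $|\mathscr T(g-v)|\lesssim|a|\nu^2\sigma^{-5}$. The Poincaré inequality on circles, applied to $Mv$, gives
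$$
|q(\mathscr T(g-v),v)|\le\|\zeta\,\mathscr T(g-v)\|_\nu\,D(v)^{1/2}\lesssim\nu|a|\,D(v)^{1/2}.
$$

**Step 2** *The commutator.* By (3.1),
$$
|q(\mathscr Cg,v)|\lesssim\big(\|\nabla v\|_\nu+\nu^2|a|\big)\big(\|v/\langle\zeta\rangle\|_\nu+\nu^2\|\nabla v\|_\nu\big).
$$

**Step 3** *The nonlocal terms.* First,
$$
\|(1-w)\nabla U\cdot\nabla\Phi_g\|_\nu\lesssim\nu^2\|\nabla\Phi_g\|_{L^2(\zeta\ge1)}\lesssim\nu^2(|a|+\|\nabla v\|_\nu).
$$
Next, $H$ is harmonic in the unit disc. Lemma A.1 therefore gives
$$
|\nabla H(0)|+\zeta^{-1}|\nabla H(z)-\nabla H(0)|\lesssim\|f\|_{\rm ex}\quad\text{for }\zeta\le1/2 .
$$
Using $\|\zeta\nabla U\|_\nu\lesssim\nu$, and Lemma A.1 again on $\zeta\ge1/2$, we get
$$
\|w\nabla U\cdot\nabla H-\nabla U\cdot\nabla H(0)\|_\nu\lesssim\nu\|f\|_{\rm ex}.
$$
The term $\nabla U\cdot\nabla H(0)$ lies in the kernel of $q$.

We conclude by (3.2), Lemma 3.1 and Young's inequality. ∎

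### 3.2. Approximate left eigenvectors

Formulas are written for $k\ge1$; for negative $k$, replace $k$ by $|k|$. Set
$$
\varrho=\varrho_k,\qquad\Delta_k=\partial_\zeta^2+\frac1\zeta\partial_\zeta-\frac{k^2}{\zeta^2},\qquad\langle\psi,f\rangle=\int_0^\infty\psi f_k\,\zeta d\zeta .
$$
Let $G_k$ be the inverse of $-\Delta_k$ given by (A.2).

Let $\mathcal S_k$ be the space of smooth functions on $[1,\infty)$ with an expansion $\psi\sim\sum_{j\ge0}e_j(\psi)\zeta^{-k-2j}$ at infinity that can be differentiated termwise. Its topology is given by the coefficients and the remainders.

Let $\mathcal T_k$ be the space of functions $\psi=\psi'(0)\zeta+\tilde\psi$ on $[0,\infty)$ such that:

- the restriction of $\psi$ to $[1,\infty)$ is in $\mathcal S_k$;
- $\zeta^{-\varrho-2}\tilde\psi$ is a smooth function of $\zeta^2$;
- $\psi'(0)=0$ if $k\ge2$.

The limit of the transpose of $\mathscr L$ will be
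$$
\mathscr H\psi=\Delta_k\psi-\frac4\zeta\big(\psi'-\psi'(0)\big)+\zeta\psi' .
$$
This operator preserves $\mathcal T_k$, because $(\Delta_k-\frac4\zeta\partial_\zeta)\zeta^{\varrho+2}=0$.

**Lemma 3.3 (Transposition).** *For fixed $\psi\in\mathcal T_k$ and all $f\in\mathcal D$,*
$$
\langle\psi,f\rangle=\psi'(0)\,d_1(f)+\sum_{k+2j<s}e_j(\psi)\ell_{k,j}(f)+O(\|v\|_\nu+\nu^2|a|).\tag{3.3}
$$
*In particular, $|\langle\psi,f\rangle|\lesssim\|f\|_X$. Moreover,*
$$
\langle\psi,\mathscr Lf\rangle=\langle\mathscr H\psi,f\rangle+\nu^2\langle\Theta_\nu,f\rangle,\qquad|\langle\Theta_\nu,f\rangle|\lesssim\|f\|_{X^1},\tag{3.4}
$$
*where*
$$
\Theta_\nu=\frac{4\tilde\psi'}{\zeta\sigma^2}-8\,G_kS_\nu\tilde\psi,\qquad S_\nu=\sigma^{-4}\Delta_k-4\zeta\sigma^{-6}\partial_\zeta .
$$

*Proof.* **Step 1** *Proof of (3.3).* Subtract from $\psi$ the function
$$
\psi'(0)(1-\chi)\zeta+\sum_{k+2j<s}e_j(\psi)\,\chi\,\zeta^{-k-2j}.
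$$
The remainder is $O(\zeta^{\varrho+2})$ at the origin, and $O(\zeta^{-m})$ at infinity for some $m>s$. Its pairing with $v/w$ is $O(\|v\|_\nu)$ by Cauchy–Schwarz. Its pairing with $U'/w$ is $O(\nu^2)$.

**Step 2** *The identity in (3.4).* On the $k$-th harmonic, the transpose of $\mathscr L$ is
$$
\Delta_k-4\zeta\sigma^{-2}\partial_\zeta+\zeta\partial_\zeta-8\nu^2G_kS_\nu .
$$
For $k=1$ it maps $\zeta$ to $\zeta$, because $8\nu^2G_1S_\nu\zeta=G_1U'=-4\zeta/\sigma^2$. Also $\mathscr H\zeta=\zeta$. On $\tilde\psi$, the transpose differs from $\mathscr H$ by $\nu^2\Theta_\nu$.

**Step 3** *The bound in (3.4).* We have $|S_\nu\tilde\psi|\lesssim\zeta^{\varrho-4}$ on $(0,1]$, and $\max(k,2)<\varrho<k+2$. So (A.2) gives $|\Theta_\nu|\lesssim\zeta^{\varrho-2}$ there.

At infinity, $S_\nu\tilde\psi$ has an expansion in the powers $\zeta^{-k-4-2j}$, uniformly in $\nu\in[0,1]$. Therefore $G_k$ produces no logarithm. By dominated convergence, as $\nu\to0$,
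$$
\Theta_\nu\to\Theta_0\ \text{ in }\mathcal S_k,\qquad\Theta_\nu/\zeta\to\Theta_0/\zeta\ \text{ in }L^2((0,1),\zeta d\zeta).\tag{3.5}
$$
Write $f_k=a_kU'+(f_k-a_kU')$. The second part equals $v_k$ on $(0,1]$. By (3.1), (3.2) and the subtraction of Step 1, its pairing with $\Theta_\nu$ is $O(\|f\|_{X^1})$.

The first part occurs only for $k=1$, and it needs a cancellation. Testing $\mathscr L_0\nabla U=0$ against $\tilde\psi$ gives
$$
\int_0^\infty\Theta_\nu U'\,\zeta d\zeta=32\int_0^\infty\Big(\Delta_1\tilde\psi-\frac4\zeta\tilde\psi'\Big)\frac{\zeta^2}{\sigma^6}\,d\zeta.\tag{3.6}
$$
The bracket is $O(\zeta^{\varrho+2})$ at the origin and $O(\zeta^{-1})$ at infinity. So (3.6) is bounded and converges as $\nu\to0$. ∎

For each $\mu\in\Sigma_k$ there is an explicit solution $\psi_{k,\mu}\in\mathcal T_k$ of $\mathscr H\psi=-\mu\psi$. Indeed, on functions with $\psi'(0)=0$, this equation reduces to Kummer's equation. Let $\mathsf M$ be Kummer's function, and for integer $\mu$ set
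$$
K_\mu=2^{-\mathsf a}\,\frac{\Gamma(\frac{\varrho-\mu}2)}{\Gamma(1+\varrho)}\,\zeta^{\varrho+2}\,\mathsf M\Big(\mathsf a,1+\varrho,-\frac{\zeta^2}2\Big),\qquad\mathsf a=1+\frac{\varrho+\mu}2 .
$$
At infinity, $\zeta^\mu K_\mu$ has an expansion in powers of $\zeta^{-2}$ with leading term $1$. With $L_n^{(\varrho)}$ the Laguerre polynomials, we take
$$
\psi_{k,\varrho+2n}=\zeta^{\varrho+2}e^{-\zeta^2/2}L_n^{(\varrho)}(\zeta^2/2),\qquad\psi_{k,k+2j}=K_{k+2j},\qquad\psi_{1,-1}=\zeta-K_{-1}.
$$
The forms $p_{k,\mu}(f)=\langle\psi_{k,\mu},f\rangle$ do not depend on $\nu$. By (3.4),
$$
p_{k,\mu}(\mathscr Lf)=-\mu\,p_{k,\mu}(f)+O(\nu^2\|f\|_{X^1}).\tag{3.7}
$$
By (3.3), the $p_{k,\mu}$ with $\mu<s$ are related to the moments $(d,\ell)$ by a triangular matrix with unit diagonal, up to an error $O(\|v\|_\nu+\nu\|f\|_X)$. Hence
$$
\|f\|_X^2\sim q(v)+\sum_{k\neq0,\ \mu\in\Sigma_k,\ \mu<s}|p_{k,\mu}(f)|^2.\tag{3.8}
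$$

**Lemma 3.4 (Control of the compact term).** *For every $\eta>0$ there are a finite set $\mathcal I$ of pairs $(k,\mu)$ and a constant $C_\eta$ such that, for $\nu$ small and all $f\in\mathcal D$,*
$$
\|v/\langle\zeta\rangle\|_\nu\le\eta\|f\|_{X^1}+C_\eta\sum_{\mathcal I}|p_{k,\mu}(f)| .
$$

*Proof.* Suppose not. Then there are $\nu_i\to0$ and $f^i$ with $\|f^i\|_{X^1}=1$, such that $\|v^i/\langle\zeta\rangle\|_{\nu_i}\ge\eta$ and $p_{k,\mu}(f^i)\to0$ for every $(k,\mu)$.

The regions $\zeta\le\epsilon$ and $\zeta\ge1/\epsilon$ each contribute at most $\epsilon$ to $\|v^i/\langle\zeta\rangle\|_{\nu_i}$; for the first region we use (3.1). By Rellich's theorem, along a subsequence, $\zeta^2v^i$ converges weakly in $L^2$ to $\zeta^2v^\infty$ with $v^\infty\ne0$.

The translation part of $f^i$ contributes $O(\nu_i^2)$ to $p_{k,\varrho_k+2n}(f^i)$. So $v^\infty/w$ is orthogonal in $L^2(\zeta^4e^{-\zeta^2/2}dz)$ to all the functions
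$$
\zeta^{\varrho_k-2}L_n^{(\varrho_k)}(\zeta^2/2)\,e^{ik\theta},\qquad k\ne0,\ n\in\mathbb N .
$$
These form a basis of the non-radial subspace, which is a contradiction. ∎

### 3.3. Location of the spectrum, proof of items (i) and (iii)

**Step 1** *The semigroup.* In this step $\nu$ is fixed and constants may depend on it. Let $Y$ be the non-radial part of $L^2(w^2\sigma^4dz)$. By (3.2), $\|f\|_X$ is equivalent to the norm of $(f,\ell(f))$ in $Y\times\mathbb C^J$.

The operator $\mathscr O=\Delta-\Lambda$ generates on $Y$ the semigroup
$$
e^{\tau\mathscr O}f(z)=e^{-2\tau}\big(e^{\frac12(1-e^{-2\tau})\Delta}f\big)(e^{-\tau}z).
$$
This semigroup preserves the Schwartz class, so $\mathcal D$ is a core for $\mathscr O$. Moreover, $\|\nabla e^{\tau\mathscr O}\|\lesssim\tau^{-1/2}$ for $\tau\le1$.

Let $\phi\in\mathcal D$ vanish near the origin. As $R\to\infty$, the functions $R^{s-2}\phi(z/R)$ stay bounded in the graph norm of $\mathscr O$, while their moments $\ell_{k,j}$ scale like $R^{s-|k|-2j}$. So no nontrivial combination of the $\ell_{k,j}$, $(k,j)\in J$, is continuous for the graph norm. By the Hahn–Banach theorem, $\{(f,\ell(f)):f\in\mathcal D\}$ is dense in $\operatorname{Dom}(\mathscr O)\times\mathbb C^J$. In particular, $X=Y\times\mathbb C^J$.

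Write $\mathscr L=(\mathscr O\oplus0)+B$. We have $\|Bf\|_X\lesssim\|f\|_X+\|\nabla f\|_Y$. This follows from (3.1) and Lemma A.1 for the first component, and from (3.4) with $\psi=\chi\zeta^{-k-2j}$ for the second. Hence, for small $\tau_0$,
$$
\int_0^{\tau_0}\|Be^{\tau(\mathscr O\oplus0)}f\|_X\,d\tau\le\tfrac12\|f\|_X .
$$
For a relatively bounded $B$ satisfying this inequality, the Miyadera–Voigt theorem [EN, Corollary III.3.16] states that the sum is a generator on the unperturbed domain. Thus $\mathscr L$ is a generator with core $\mathcal D$, and all the estimates above extend to its domain.

**Step 2** *The scalar product.* Let $\mathcal I_0$ be the finite set of pairs $(k,\mu)$ with $\mu<s_0$. Apply Lemma 3.4 with $\eta$ small, and enlarge $\mathcal I$ so that it contains all pairs with $\mu<s$. Since $s>s_0$, Lemma 3.2 and (3.8) give
$$
\operatorname{Re}q(w\mathscr Lf,wf)+s_0\,q(v)\le-2c\|f\|_{X^1}^2+C_1\sum_{\mathcal I}|p_{k,\mu}(f)|^2 .
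$$
Choose $K\ge1$ with $K(\mu-s_0)\ge C_1$ on $\mathcal I\setminus\mathcal I_0$, and set
$$
(f,g)_*=q(wf,wg)+K\sum_{\mathcal I}p_{k,\mu}(f)\,\overline{p_{k,\mu}(g)} .
$$
By (3.8), the associated norm is equivalent to $\|\cdot\|_X$ uniformly in $\nu$. By (3.7), for small $\nu$,
$$
\operatorname{Re}(\mathscr Lf,f)_*\le-s_0\|f\|_*^2-c\|f\|_{X^1}^2+C\sum_{\mathcal I_0}|p_{k,\mu}(f)|^2.\tag{3.9}
$$

**Step 3** *The resolvent.* Let $\operatorname{Re}\lambda\ge-s_0$ and $g=(\lambda-\mathscr L)f$. From (3.9) and (3.7),
$$
\|f\|_{X^1}\lesssim\|g\|_X+\sum_{\mathcal I_0}|p_{k,\mu}(f)|,\qquad(\lambda+\mu)\,p_{k,\mu}(f)=p_{k,\mu}(g)+O(\nu^2\|f\|_{X^1}).\tag{3.10}
$$
Take $C_2$ large, and remove from the half-plane the discs $|\lambda+\mu|<C_2\nu^2$ for $(k,\mu)\in\mathcal I_0$. On the remaining set,
$$
\|f\|_{X^1}\lesssim\Big(1+\max_{\mathcal I_0}|\lambda+\mu|^{-1}\Big)\|g\|_X .
$$
This set is connected, and it meets the resolvent set by Step 1. By the method of continuity, it is contained in the resolvent set.

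**Step 4** *Counting the eigenvalues.* Let $\Pi_\mu$ be the Riesz projection of the disc centred at $-\mu$. Integrating on a small circle of fixed radius and using (3.10) gives
$$
\|\Pi_\mu\|\lesssim1,\qquad p_{k,\mu}(\Pi_\mu g)=p_{k,\mu}(g)+O(\nu^2\|g\|_X).\tag{3.11}
$$
If $\mu\in\Sigma_k$, take a fixed $g\in\mathcal D$ in the $k$-th harmonic with $p_{k,\mu}(g)=1$. Then (3.11) shows that $\Pi_\mu\ne0$ on that harmonic.

Conversely, suppose that $g=\Pi_\mu g$ and that $p_{k,\mu}(g)=0$ for all $k$ with $\mu\in\Sigma_k$. On the circle $|\lambda+\mu|=C_2\nu^2$, (3.10) then gives $\|(\lambda-\mathscr L)^{-1}g\|_X\lesssim\|g\|_X$. Integrating on this circle yields $\|g\|_X\lesssim\nu^2\|g\|_X$, so $g=0$.

Since $\mathscr L$ commutes with rotations, $\Pi_\mu$ has rank one on each harmonic with $\mu\in\Sigma_k$ and vanishes on the others. The operator has real coefficients on each harmonic, so these eigenvalues are real. This proves (i).

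If $\Pi f=0$, then (3.11) gives $|p_{k,\mu}(f)|\lesssim\nu^2\|f\|_X$ on $\mathcal I_0$. Inserting this in (3.9) proves (iii). ∎

**Remark 3.5.** Estimate (3.9) also applies when $\nu$ depends on time. For fixed $f$, with $g=wf$,
$$
\nu\partial_\nu\|f\|_*^2=\int(4\nu^2\sigma^2g-16\nu^2\Phi_g)\,\bar g\,dz .
$$
This form vanishes at the translation part $g-v$, where $q$ attains its minimum $0$. By (3.1), the other terms are $O(\nu|a|\|\nabla v\|_\nu+\nu^2\|\nabla v\|_\nu^2)$. Thus $|\partial_\nu\|f\|_*^2|\lesssim\|f\|_{X^1}^2$. The dissipation in (3.9) absorbs this contribution whenever $|d\nu/d\tau|$ is small.

### 3.4. The first correction, proof of item (ii)

**Step 1** *Passage to the limit.* Let $F_\nu$ be an eigenvector for $\lambda_{k,\mu}$. By (3.7), $p_{k,\mu'}(F_\nu)=O(\nu^2\|F_\nu\|_{X^1})$ for each $\mu'\ne\mu$. By (3.10), we may therefore normalise $p_{k,\mu}(F_\nu)=1$, and then $\|F_\nu\|_{X^1}\lesssim1$. With $\Theta_\nu$ associated with $\psi_{k,\mu}$, (3.4) reads
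$$
\lambda_{k,\mu}+\mu=\nu^2\langle\Theta_\nu,F_\nu\rangle .
$$
From any sequence $\nu\to0$, extract a subsequence along which:

- $a_k\to a$, with $a=0$ if $k\ge2$;
- $\ell_{k,j}(F_\nu)\to\ell_j$ for $k+2j<s$;
- $\zeta\langle\zeta\rangle v_k\rightharpoonup\zeta\langle\zeta\rangle wF$ in $L^2(\zeta d\zeta)$, for some function $F$.

Set $\ell_j=0$ for $k+2j>s$, and define
$$
[\psi]=\int_0^\infty\Big(\psi-\sum_{k+2j<s}e_j(\psi)\chi\zeta^{-k-2j}\Big)F\,\zeta d\zeta+\sum_je_j(\psi)\ell_j .
$$
For $\psi\in\mathcal T_k$ we have $\langle\psi,F_\nu\rangle\to[\psi]-8a\psi'(0)$. So (3.4) gives
$$
[(\mathscr H+\mu)\psi]=8a(1+\mu)\psi'(0)\quad\text{for all }\psi\in\mathcal T_k.\tag{3.12}
$$
By (3.5), (3.6) and $\mathscr H\tilde\psi_{k,\mu}=-\mu\tilde\psi_{k,\mu}$,
$$
\lim\frac{\lambda_{k,\mu}+\mu}{\nu^2}=[\Theta_0]-32(\mu+3)\,a\int_0^\infty\tilde\psi_{k,\mu}\,\zeta^{-4}d\zeta.\tag{3.13}
$$
It remains to show that the right side equals $c_{k,\mu}$, whatever the subsequence.

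**Step 2** *Integer $\mu$.* Here $F=0$, by the completeness used in Lemma 3.4. Taking $\psi=\chi\zeta^{-k-2i}$ in (3.12), and also $\psi=(1-\chi)\zeta$ when $k=1$, gives
$$
(\mu-k-2i)\,\ell_i=\big(\varrho^2-(k+2i+2)^2\big)\ell_{i+1},\qquad \ell_0=2a(1+\mu)\ \text{ if }k=1.\tag{3.14}
$$
Let $\pi_j=\prod_{i=1}^j(\varrho^2-(k+2i)^2)$. We apply the formula
$$
\int_0^\infty x^{t-1}\mathsf M(\mathsf a,\mathsf c,-x)\,dx=\frac{\Gamma(t)\Gamma(\mathsf c)\Gamma(\mathsf a-t)}{\Gamma(\mathsf a)\Gamma(\mathsf c-t)},\qquad0<t<\mathsf a,
$$
with $t=(\varrho+k)/2-1$. Using $\varrho^2-k^2=4$, we find
$$
I_j:=\int_0^\infty K_{k+2j}\,\zeta^{k-5}d\zeta=\frac{2^{j-3}(j+1)!}{k\,\pi_j}\quad(j\ge0),\qquad \int_0^\infty K_{-1}\,\zeta^{-4}d\zeta=\frac14\quad(k=1).
$$

If $\mu=-1$, then (3.14) gives $\ell=0$, and the normalisation gives $a=-1/8$. As $\tilde\psi_{1,-1}=-K_{-1}$, the limit (3.13) equals $-2$.

If $\mu=k+2j$ with $j\geq0$, then (3.14) gives $\ell_i=0$ for $i>j$. The normalisation gives $\ell_j=1$, and then $\ell_0=\pi_j/(2^jj!)\ne0$.

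The operator $S_0$ is symmetric for $\zeta d\zeta$, and $S_0\zeta^k=-4k\zeta^{k-6}$. So (A.2) gives $\Theta_0=16I_j\zeta^{-k}+O(\zeta^{-\mu-4})$ at infinity. Hence
$$
[\Theta_0]=16I_j\ell_0=\frac{2(j+1)}k .
$$
This is the claim for $k\ge2$. For $k=1$, (3.13) and (3.14) give
$$
2(j+1)\Big(1-\frac{\mu+3}{\mu+1}\Big)=-2 .
$$

**Step 3** *The case $\mu=\varrho+2n$.* Put $x=\zeta^2/2$. Completeness and the normalisation give
$$
F=\frac{\zeta^{\varrho-2}}{2^\varrho\,\Gamma(\varrho+1)}\,\frac{L_n^{(\varrho)}(x)}{L_n^{(\varrho)}(0)}=\frac{\zeta^{\varrho-2}}{2^\varrho\,\Gamma(\varrho+1)}\Big(1-\frac n{\varrho+1}x+\cdots\Big).
$$
Let $\operatorname{fp}\!\int$ denote the constant term in the expansion of $\int_0^R$ as $R\to\infty$. All powers of $R$ that occur below are irrational, so boundary terms at infinity do not contribute to it.

There are numbers $\hat\ell_j$, vanishing for $k+2j>s$, such that
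$$
[\psi]=\operatorname{fp}\!\int\psi F\,\zeta d\zeta+\sum_je_j(\psi)\hat\ell_j .
$$
We have $(\Delta_k+\frac4\zeta\partial_\zeta-2-\zeta\partial_\zeta+\mu)F=0$ and $\operatorname{fp}\!\int Fd\zeta=0$. Integrating by parts, $\operatorname{fp}\!\int F\,(\mathscr H+\mu)\psi\,\zeta d\zeta=0$ for all $\psi\in\mathcal T_k$. By (3.12), the pair $(\hat\ell,a)$ solves (3.14). Since $\mu$ is irrational, $\hat\ell=0$ and $a=0$. The limit (3.13) is therefore $\operatorname{fp}\!\int\Theta_0F\,\zeta d\zeta$.

For $m=\varrho+2i$ we have $\Delta_k\zeta^m=(m^2-k^2)\zeta^{m-2}$ and $S_0\zeta^m=(m^2-k^2-4m)\zeta^{m-6}$. Integration by parts then gives
$$
\operatorname{fp}\!\int\Theta_0\,\zeta^{m-1}d\zeta=N(m)\int_0^\infty\psi_{k,\mu}\,\zeta^{m-5}d\zeta,\qquad N(m)=24-4m-\frac{32m}{m^2-k^2}.
$$
The integral $\int_0^\infty x^{\varrho+i-2}e^{-x}L_n^{(\varrho)}dx$ equals $(n+1)\Gamma(\varrho-1)$ for $i=0$ and $\Gamma(\varrho)$ for $i=1$. It vanishes for $2\le i\le n$, by orthogonality. The limit is thus
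$$
\frac1{4\Gamma(\varrho+1)}\Big((n+1)\,\Gamma(\varrho-1)\,N(\varrho)-\frac n{\varrho+1}\,\Gamma(\varrho)\,N(\varrho+2)\Big).
$$
Since $N(\varrho)=-12(\varrho-2)$ and $N(\varrho+2)=-4(\varrho-2)$, this equals $c_{k,\mu}$. The proof of Proposition 1.4 is complete. ∎

**Remark 3.6.** For $s'<1$ and $s'<s$, the identity on $\mathcal D$ extends to a continuous map from the space built with $s'$ into the space built with $s$. It intertwines the generators on the core $\mathcal D$, and hence the semigroups. So for $f\in\mathcal D$, the function component of $e^{\tau\mathscr L}f$ is the ordinary solution, with the Newtonian field. By (iii), in $L^2_{\rm loc}$,
$$
e^{\tau\mathscr L}f=\sum_{\mathcal I_0}e^{\lambda_{k,\mu}\tau}\,\Pi_{k,\mu}f+O(e^{-s_0\tau}),
$$
where $\Pi_{k,\mu}$ is the part of $\Pi_\mu$ in the $k$-th harmonic.

Every term is visible for some $f$. Indeed, $\mathcal D$ is dense, and for small $\nu$ each eigenvector has a nonzero function component. This is clear when $F\ne0$ or $a\ne0$. In the remaining case, a zero function component would force $\ell_{k,0}(F_\nu)=0$, by (A.2) and the eigenvalue equation. That contradicts $\ell_0\ne0$.

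## Appendix A. Bounds for the Poisson field

For non-radial $v$, the Poincaré inequality on circles gives $\|\Phi_v/\zeta\|_{L^2}\le\|\nabla\Phi_v\|_{L^2}$. Since $\|\nabla\Phi_v\|_{L^2}^2=\int v\,\bar\Phi_v$, we get, first on $\mathcal D$ and then by density,
$$
\|\nabla\Phi_v\|_{L^2}\le\|\zeta v\|_{L^2}.\tag{A.1}
$$
On the harmonic $k\ge1$, the field is $(\Phi_f)_k=G_kf_k$, where
$$
G_kf_k=\frac{\zeta^{-k}}{2k}\int_0^\zeta f_k\,\xi^{1+k}d\xi+\frac{\zeta^k}{2k}\int_\zeta^\infty f_k\,\xi^{1-k}d\xi.\tag{A.2}
$$
The last integral equals $\ell_{k,0}(f)+\int_0^\infty(\mathbf 1_{\xi>\zeta}-\chi)f_k\,\xi^{1-k}d\xi$. In this form, (A.2) extends continuously to $X$.

**Lemma A.1.** *For $f\in\mathcal D$, the function $H=\Phi_{(1-w)f}$ satisfies $\|\langle\zeta\rangle^{-s}\nabla H\|_{L^2}\lesssim\|f\|_{\rm ex}$.*

*Proof.* Let $g=(1-w)f$, which vanishes for $\zeta\le1$, and set
$$
A_k=\zeta^{-k}\int_0^\zeta g_k\,\xi^{1+k}d\xi,\qquad B_k=\zeta^k\int_\zeta^\infty g_k\,\xi^{1-k}d\xi .
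$$
By (A.2), $\zeta|\nabla(H_ke^{ik\theta})|\le|A_k|+|B_k|$.

In $L^2(d\zeta/\zeta)$, Hardy's inequalities give
$$
\|\zeta^{-s}A_k\|\le\frac{\|\zeta^{2-s}g_k\|}{k+s},\qquad\|\zeta^{-s}(B_k-m_k\zeta^k)\|\le\frac{\|\zeta^{2-s}g_k\|}{|k-s|}.
$$
Here $m_k=0$ for $k>s$, and $m_k=\int_0^\infty g_k\,\xi^{1-k}d\xi$ for $k<s$.

For $k<s$ we have $\langle\zeta\rangle^{-s}\zeta^k\in L^2(d\zeta/\zeta)$. Moreover,
$$
m_k=\ell_{k,0}(f)+\int_1^\infty(1-w-\chi)f_k\,\xi^{1-k}d\xi=O(\|f\|_{\rm ex}).
$$
Since $s\notin\mathbb N$, the constants are uniform in $k$. Summing the squares over $k$ completes the proof. ∎
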